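\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0ex}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand{\emptyset}{\varnothing}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\pw}{pw}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{\bf An Elementary Proof of Product Structure\\ for Graphs Excluding a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dujmovi\'c, Hickingbotham, Joret, Micek, Morin and Wood showed that graphs excluding a tree $T$ of radius $h$ as a minor are contained in products $H\boxtimes K_c$, where $H$ has pathwidth at most $2h-1$ and $c$ depends only on $T$. We give a short proof by induction on $T$. It uses neither the Excluded Tree Minor Theorem, nor an Erd\H{o}s--P\'osa lemma, nor Menger's Theorem. Adding one application of Menger's Theorem recovers the bound $c=|V(T)|-2$ of Claus, Joret and Rambaud.
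\end{abstract}

\section{Introduction}

The Excluded Tree Minor Theorem of Robertson and Seymour~\cite{RS} says that forbidding a tree $T$ as a minor bounds the pathwidth. The optimal bound, $|V(T)|-2$, is due to Bienstock, Robertson, Seymour and Thomas~\cite{BRST}, with shorter proofs by Diestel~\cite{Diestel95} and Seymour~\cite{Seymour}. Dujmovi\'c, Hickingbotham, Joret, Micek, Morin and Wood~\cite{DHJMMW} found that, once vertices may be grouped into sets of bounded size, only the radius of $T$ matters.

\begin{thm}[\cite{DHJMMW}]
\label{Main}
Let $T$ be a tree of radius $h$. There is a positive integer $c$ such that each $T$-minor-free graph is contained in a product $H\boxtimes K_c$ with $\pw(H)\leq 2h-1$.
\end{thm}

They showed that $2h-1$ is tight for complete ternary trees, and obtained $c=(d+h-2)(t-1)$ when $T$ has $t\geq3$ vertices and maximum degree $d$. Claus, Joret and Rambaud~\cite{CJR} improved this constant.

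\begin{thm}[\cite{CJR}]
\label{Sharp}
If $T$ has $t\geq 3$ vertices, then Theorem~\ref{Main} holds with $c=t-2$.
\end{thm}

Both of these proofs have three stages. The first is the Excluded Tree Minor Theorem, which \cite{CJR} needs in a rooted form extracted from Diestel's proof. The second turns the resulting path-decompositions into an Erd\H{o}s--P\'osa statement, which supplies small separators. The third assembles the separators into a partition, using minimal hitting sets and contractions.

We prove Theorem~\ref{Main} from the definitions, by an induction that supplies its own separators. We explore the graph until we have found a model of the excluded tree or have covered a prescribed set of vertices. In \emph{both} cases we return a small set that cuts off the explored part and leaves it with the desired structure. To explore for $T$, we repeatedly explore for $T$ minus its root. The separators returned along the way become parts of the partition, and the last two form the separator for $T$. Since $\pw(H\boxtimes K_c)\leq 2hc-1$, the Excluded Tree Minor Theorem comes out as a corollary.

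This argument gives $c=2^ht$. One more lemma, which is not needed for Theorem~\ref{Main} and relies only on Menger's Theorem, makes the same induction give Theorem~\ref{Sharp}, and hence the quantitative result of \cite{DHJMMW}.

Several ideas come from earlier work. Adding two consecutive separators to each bag is how $2h-1$ arises in \cite{DHJMMW}, and passing from $T$ to rooted models of $T$ minus its root is as in \cite{CJR}. Cutting off one model before seeking the next, as in Lemma~\ref{Union}, is the method of Dujmovi\'c, Joret, Micek and Morin~\cite{DJMM} for the Erd\H{o}s--P\'osa property of trees. Cattell, Dinneen and Fellows~\cite{CDF} used a greedy search that ends with a path-decomposition or a binary tree minor. The extremal argument in Lemma~\ref{Shrink} is adapted from \cite{Diestel95,Seymour}. It is shorter here because no path-decomposition has to be carried along, so the linking lemma of those proofs is not needed.

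\section{Background}

Graphs are finite and simple, and may be null. A graph is \emph{contained} in another if it is isomorphic to a subgraph of it. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, and let $\partial_GA$, or just $\partial A$, be the set of vertices in $A$ with a neighbour outside $A$. For disjoint $A,B\subseteq V(G)$,
\begin{equation}
\label{Boundary}
\partial_G(A\cup B)\subseteq \partial_GA\cup\partial_{G-A}B.
\end{equation}

An \emph{$F$-model} in $G$ assigns to the vertices of $F$ disjoint non-empty \emph{branch sets}, each inducing a connected subgraph of $G$, so that the branch sets of adjacent vertices are joined by an edge. If there is no such model, $G$ is \emph{$F$-minor-free}. A \emph{rooted forest} has one root in each component, and its \emph{height} is the greatest distance from a vertex to the root of its component. A model of a rooted forest is \emph{$R$-rooted} if the branch set of every root meets $R$. For a rooted tree $T$ with at least two vertices, $T^-$ is the forest obtained by deleting the root and declaring its children to be roots.

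A \emph{path-decomposition} of a graph is a non-empty sequence of vertex sets, called \emph{bags}, such that each vertex occupies a non-empty interval of bags and adjacent vertices share a bag. The \emph{pathwidth} $\pw(G)$ is the least $w$ such that $G$ has a path-decomposition with bags of size at most $w+1$.

The product $H\boxtimes K_c$ has vertex set $V(H)\times\{1,\dots,c\}$, with distinct vertices $(x,i)$ and $(y,j)$ adjacent when $x=y$ or $xy\in E(H)$. For a partition $\PP$ of $V(G)$, the \emph{quotient} $G/\PP$ has the parts as vertices, two being adjacent when an edge of $G$ joins them. If all parts have size at most $c$, then numbering the vertices of each part shows that $G$ is contained in $(G/\PP)\boxtimes K_c$.

\section{Proofs}

Fix a positive integer $c$, whose value is chosen in the proof of each theorem. For $h\geq0$, call a graph \emph{$h$-thin} if it has a partition into parts of size at most $c$ whose quotient has a path-decomposition with bags of size at most $2h$. Our goal is to show that $T$-minor-free graphs are $h$-thin. The null graph is $h$-thin, as are subgraphs and disjoint unions of $h$-thin graphs.

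For a graph $G$ and $R\subseteq V(G)$, an \emph{$h$-region} of $(G,R)$ is a pair $(A,X)$ of vertex sets such that:
\begin{itemize}
\item $\partial_GA\subseteq X\subseteq A$,
\item $G[A\setminus X]$ is $h$-thin, and
\item every component of $G[A]$ meets $R$.
\end{itemize}
For $k\geq1$, a rooted forest $F$ is \emph{$(h,k)$-good} if every such pair $(G,R)$ has an $h$-region $(A,X)$ with one of the following outcomes, a model or a cover:
\begin{enumerate}
\item[(M)] $|X|\leq k$ and $G[A]$ has an $R$-rooted $F$-model, or
\item[(C)] $|X|<k$ and $R\subseteq A$.
\end{enumerate}
Goodness is preserved when $k$ increases. The one-vertex tree is $(h,1)$-good for all $h\geq0$: take $A=X=\{r\}$ for any $r\in R$, or $A=X=\emptyset$ if $R$ is empty. Every other non-null rooted forest is built by taking disjoint unions and adding roots, and we treat these operations in turn.

\begin{lem}
\label{Union}
If $F_1$ is $(h,k_1)$-good and $F_2$ is $(h,k_2)$-good, then their disjoint union is $(h,k_1+k_2)$-good.
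\end{lem}

\begin{proof}
Given $(G,R)$, take a region $(A_1,X_1)$ for $F_1$ in $(G,R)$, and then a region $(A_2,X_2)$ for $F_2$ in $(G-A_1,R\setminus A_1)$. Let $A:=A_1\cup A_2$ and $X:=X_1\cup X_2$. No edge joins $A_1\setminus X_1$ to $A_2$, so $G[A\setminus X]$ is $h$-thin. Every component of $G[A]$ meets $R$, and $\partial_GA\subseteq X$ by \eqref{Boundary}. So $(A,X)$ is an $h$-region. If both regions have outcome (M), then so does $(A,X)$. Otherwise one of them has outcome (C), which gives $|X|<k_1+k_2$ and $R\subseteq A$.
\end{proof}

\begin{lem}
\label{Root}
Let $T$ be a rooted tree. If $T^-$ is $(h-1,k)$-good and $k\leq c+1$, then $T$ is $(h,2k)$-good.
\end{lem}

\begin{proof}
Let $(G,R)$ be given. If all components of $G$ that meet $R$ are $h$-thin, then their union, with $X=\emptyset$, gives (C). So assume that some $r\in R$ lies in a component that is not $h$-thin.

Let $A_0:=X_0:=\{r\}$, and write $C_i:=A_0\cup\dots\cup A_i$. For $i=0,1,\dots$, let $(A_{i+1},X_{i+1})$ be an $(h-1)$-region of $(G-C_i,N(C_i))$ given by the goodness of $T^-$, and stop as soon as outcome (M) occurs. Every component of $G[A_{i+1}]$ meets $N(C_i)$, so all the graphs $G[C_i]$ are connected.

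Consider any $m\geq0$ for which $A_{m+1}$ is defined. Then
\begin{equation}
\label{Layers}
|X_i|\leq\min\{c,k\}\quad\text{and}\quad\partial_GC_i\subseteq X_i\qquad\text{for }0\leq i\leq m.
\end{equation}
This is clear for $i=0$. For $i\geq1$, outcome (C) gives $|X_i|\leq k-1\leq c$ and $N(C_{i-1})\subseteq A_i$, and hence $\partial_GC_i=\partial_{G-C_{i-1}}A_i\subseteq X_i$.

We claim that $G[C_{m+1}\setminus X_{m+1}]$ is $h$-thin. For $1\leq i\leq m+1$, let $\PP_i$ be a partition and $\BB_i$ a path-decomposition of its quotient showing that $G[A_i\setminus X_i]$ is $(h-1)$-thin. Partition $C_{m+1}\setminus X_{m+1}$ into the parts of $\PP_1,\dots,\PP_{m+1}$ and the sets $X_0,\dots,X_m$, ignoring empty sets. Add $X_{i-1}$ to every bag of $\BB_i$, and if $i\leq m$ add $X_i$ too. By \eqref{Layers}, every edge from $A_i$ to $C_{i-1}$ ends in $X_{i-1}$. So concatenating $\BB_1,\dots,\BB_{m+1}$ gives a path-decomposition of the quotient, with bags of size at most $2h$. This proves the claim.

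In particular $G[C_m]$ is $h$-thin, so it is not the whole component containing $r$, and $N(C_m)\neq\emptyset$. Thus every step with outcome (C) adds a vertex, and the process stops, say with $A_{m+1}$. Let
\[
A:=C_{m+1}\qquad\text{and}\qquad X:=X_m\cup X_{m+1}.
\]
By \eqref{Boundary} and \eqref{Layers}, we have $\partial_GA\subseteq X$ and $|X|\leq2k$. By the claim, $(A,X)$ is an $h$-region of $(G,R)$. Finally, $G[A_{m+1}]$ has an $N(C_m)$-rooted $T^-$-model. Adding $C_m$ as the branch set of the root gives an $R$-rooted $T$-model in $G[A]$, so (M) holds.
\end{proof}

It remains to pass from goodness to a statement about the whole graph.

\begin{lem}
\label{Whole}
Let $T$ be an $(h,k)$-good rooted tree, and let $r$ be a vertex of a connected graph $G$. If $G$ has no $\{r\}$-rooted $T$-model, then $G$ is $h$-thin.
\end{lem}

\begin{proof}
Apply goodness to $k$ disjoint copies of $G$, with $R$ consisting of the copies of $r$. Since $T$ is connected, the resulting region $(A,X)$ cannot have outcome (M). So $R\subseteq A$ and $|X|<k$, and some copy of $G$ avoids $X$. This copy is connected, meets $A$ and avoids $\partial A$, so it lies within $A\setminus X$.
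\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $t:=|V(T)|$ and $c:=2^ht$. For $0\leq j\leq h$, every non-null rooted forest $F$ with at most $t$ vertices and height at most $j$ is $(j,2^j|V(F)|)$-good. This follows by induction on $|V(F)|$ from the one-vertex case, using Lemma~\ref{Union} if $F$ is disconnected and Lemma~\ref{Root} if $F$ is a tree. Thus $T$, rooted at a centre, is $(h,2^ht)$-good. By Lemma~\ref{Whole}, each component of a $T$-minor-free graph is $h$-thin, and hence so is the graph.
\end{proof}

For Theorem~\ref{Sharp}, we undo the doubling in Lemma~\ref{Root}. We use Menger's Theorem \cite[Theorem~3.3.1]{DiestelBook}: for vertex sets $P$ and $Q$ of a graph, the maximum number of disjoint $P$--$Q$ paths equals the minimum size of a vertex set meeting all $P$--$Q$ paths. Here a \emph{$P$--$Q$ path} meets $P$ exactly in its first vertex and $Q$ exactly in its last, and may be a single vertex.

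\begin{lem}
\label{Shrink}
If an $n$-vertex rooted tree $T$ is $(h,k)$-good for some $k$, then it is $(h,n)$-good.
\end{lem}

\begin{proof}
Let $(G,R)$ be given. As in Lemma~\ref{Root}, we may assume that some $r\in R$ lies in a component that is not $h$-thin. Call $A\subseteq V(G)$ \emph{free} if it is empty, or if $G[A]$ is connected, contains $r$, and has no $\{r\}$-rooted $T$-model. By Lemma~\ref{Whole}, free sets induce $h$-thin graphs. In particular, $\partial A\neq\emptyset$ for every non-empty free set $A$.

List the vertices of $T$ as $u_1,\dots,u_n$, parents before children, and let $T_j:=T[\{u_1,\dots,u_j\}]$. Choose $j\leq n$ maximum such that some free set $A$ satisfies:
\begin{enumerate}[(i)]
\item $|\partial A|=j$, and $|\partial A'|>j$ for every free set $A'\supsetneq A$, and
\item $G[A]$ has an $\{r\}$-rooted $T_j$-model in which every branch set meets $\partial A$.
\end{enumerate}
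The empty set qualifies for $j=0$, and $j<n$ since $A$ is free. If $j=0$, then $A=\emptyset$ and we let $v:=r$. Otherwise, by (ii), we may choose $v\notin A$ with a neighbour in the branch set of the parent of $u_{j+1}$. Let $A^+:=A\cup\{v\}$ and $X:=\partial A\cup\{v\}$. Since $A^+\setminus X\subseteq A$, the pair $(A^+,X)$ is an $h$-region of $(G,R)$, and $|X|=j+1\leq n$. If $A^+$ is not free, then (M) holds and we are done.

Suppose that $A^+$ is free. Adding the branch set $\{v\}$ gives an $\{r\}$-rooted $T_{j+1}$-model in $G[A^+]$ with exactly one vertex of $X$ in each branch set. Let $B$ be inclusion-wise maximal among the free sets with $B\supseteq A^+$ and $|\partial B|\leq j+1$. By (i) and maximality, $B$ satisfies (i) for $j+1$. We show that it also satisfies (ii).

Let $Z\subseteq B$ meet all $A^+$--$\partial B$ paths in $G[B]$, and let $U$ be the vertex set of the components of $G[B\setminus Z]$ that meet $A^+$. Then $U$ avoids $\partial B$, so $N(U)\subseteq Z$. The set $A':=A^+\cup U\cup N(U)$ induces a connected subgraph of $G[B]$ containing $r$, so it is free. Since $\partial A'\subseteq A'\setminus U\subseteq Z$, property (i) gives $|Z|\geq j+1$.

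By Menger's Theorem, $G[B]$ has $j+1$ disjoint $A^+$--$\partial B$ paths. The first vertex of each has a neighbour outside $A^+$, either on the path or outside $B$, and so lies in $X$. Add each path to the branch set containing its first vertex. Now $B$ satisfies (ii) for $j+1$, contradicting the choice of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sharp}]
Let $c:=t-2$. We show by induction on $n$, for $1\leq n\leq t$, that every $n$-vertex rooted forest $F$ of height at most $j$ is $(j,n)$-good. This holds for $n=1$, and follows from Lemma~\ref{Union} if $F$ is disconnected. Otherwise $F^-$ is $(j-1,n-1)$-good and $n-1\leq c+1$. So $F$ is $(j,2n-2)$-good by Lemma~\ref{Root}, and $(j,n)$-good by Lemma~\ref{Shrink}. Thus $T$, rooted at a centre, is $(h,t)$-good. Applying Lemma~\ref{Whole} to each component shows that every $T$-minor-free graph is $h$-thin.
\end{proof}

\end{document}
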